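# A short construction of simple groups with trivial positive theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casals-Ruiz, Garreta, Kazachkov and de la Nuez González proved that there are continuum many finitely generated simple groups with the same positive theory as a non-abelian free group. We give a short, self-contained proof with explicit groups. Simplicity follows from one commutator argument, and the statement about the positive theory from one application of the pigeonhole principle.

## 1. Introduction

A *positive sentence* is a sentence built from group equations, without parameters, using $\wedge,\vee,\forall,\exists$. We say that a group has *trivial positive theory* if every positive sentence true in it is true in all groups. Non-abelian free groups have this property, by a theorem going back to Merzlyakov [11] which is reproved below. So the property is equivalent to having the same positive theory as any non-abelian free group.

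The verbal subgroup $w(G)$ is generated by the values in $G$ of a word $w$. The word has *finite width* in $G$ if, for some $k$, every element of $w(G)$ is a product of at most $k$ values of $w$ or their inverses. Call $w$ *proper* if it is not freely equal to $1$ and $w(F_2)\ne F_2$. These are the "non-trivial" words of [3], where the empty word is tacitly excluded.

**Theorem.** *There are $2^{\aleph_0}$ pairwise non-isomorphic finitely generated simple groups with trivial positive theory. In each of them, every proper word has infinite width. Moreover, every countable group embeds in a finitely generated simple group with these two properties.*

### Previous results

Finitely generated simple groups of infinite commutator width were constructed by Muranov [12], and finitely presented ones were found by Caprace and Fujiwara [2].

The theorem, without its last sentence, is the main result of Casals-Ruiz, Garreta, Kazachkov and de la Nuez González [3]. They obtain simplicity by extending Camm's construction [1], building the amalgamating map between subgroups of two free groups in infinitely many stages. For the positive theory they invoke the general theorem of Casals-Ruiz, Garreta and de la Nuez González [4] on groups acting on trees. That theorem rests on a theory of weak small cancellation and formal solutions developed in an 80-page paper.

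More recently, Coulon, Fournier-Facio and Ho [5] constructed simple torsion-free Tarski monsters with trivial positive theory. Their proof uses geometric small cancellation theory and the Rips–Sela machinery.

### What is new

The contribution is the proof. We isolate an elementary criterion for triviality of the positive theory (Lemma 1), and give explicit simple groups for which it can be checked on a tripod. These groups act on a tree with infinitely many orbits of paths of length two. Such paths can serve as the markers in Merzlyakov's argument, in place of long small cancellation words. There are then no overlaps to control, and a multiplication disturbs at most three markers.

We use no result of [1], [3], [4], [5] or [11]. Apart from elementary facts about free groups and integer matrices, we need only the tree of a free product and the normal form theorem for amalgams [15]. The additional embedding statement also uses the Higman–Neumann–Neumann embedding theorem. We do not reprove the general theorem of [4], which is not needed here.

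Several ideas are borrowed.

- The groups are modelled on Le Boudec's groups with almost prescribed local action [8, 9].
- The commutator argument is the classical one of Higman [6] and Tits [16].
- Replacing undisturbed markers by variables is Merzlyakov's idea [11].
- Our map $r$ is a non-commutative version of the counting functions that go back to Rhemtulla [13]. On the free product it is an instance of Rolli's split quasi-representations [14]. Invariant labellings of trees are also used in [7] and [4].

## 2. A criterion for trivial positive theory

Let $F$ be the free group on *letters* $t_1,t_2,\dots$. For $u,v\in F$, write $u\approx_k v$ if there is a set of at most $k$ letters such that $u$ and $v$ become equal when these letters are sent to $1$. This relation is preserved by left and right multiplication, and $u\approx_k v\approx_l v'$ implies $u\approx_{k+l}v'$.

**Lemma 1.** *Let $G$ be a group with a surjective map $r\colon G\to F$ such that*
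$$r(g^{-1})=r(g)^{-1}\quad\text{and}\quad r(gh)\approx_3 r(g)\,r(h)\qquad\text{for all } g,h\in G.$$
*Then $G$ has trivial positive theory.*

*Proof.* Take a positive sentence true in $G$. After adding dummy variables, we can write it as
$$\forall x_1\exists y_1\cdots\forall x_n\exists y_n\ \Phi(\bar x,\bar y),$$
where $\Phi$ is built with $\wedge$ and $\vee$ from equations $w(\bar x,\bar y)=1$. Let $L$ be the total length of the words $w$ in $\Phi$.

Choose $g_1,h_1,\dots,g_n,h_n\in G$, in this order, as follows. By surjectivity, choose $g_i$ so that $r(g_i)$ is a product of $3L+1$ distinct letters, none of which occurs in $r(g_j)$ or $r(h_j)$ for any $j<i$. Then let $h_i$ be a witness for $\exists y_i$. At the end, $\Phi(\bar g,\bar h)$ holds in $G$.

By induction on length, every word $w$ satisfies
$$r\big(w(\bar g,\bar h)\big)\approx_{3|w|} w\big(r(\bar g),r(\bar h)\big),\tag{1}$$
where $r$ is applied to tuples entry by entry. So there is a set $S$ of at most $3L$ letters such that sending $S$ to $1$ turns (1) into an equality for all the words $w$ in $\Phi$.

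For each $i$, pick a letter $s_i\notin S$ occurring in $r(g_i)$. These letters are distinct. Let $\pi\colon F\to F(x_1,\dots,x_n)$ be the homomorphism that sends each $s_i$ to $x_i$ and all other letters to $1$. By the choice of the $g_i$,
$$\pi(r(g_i))=x_i\qquad\text{and}\qquad u_i:=\pi(r(h_i))\in F(x_1,\dots,x_i).$$
Since $\pi$ kills $S$, every word $w$ in $\Phi$ satisfies
$$\pi\big(r(w(\bar g,\bar h))\big)=w(\bar x,\bar u).$$
Also $r(1)=1$, because $r(1)=r(1)^{-1}$ and $F$ is torsion-free. Hence every equation of $\Phi$ satisfied by $(\bar g,\bar h)$ is satisfied by $(\bar x,\bar u)$. As $\Phi$ has no negations, $\Phi(\bar x,\bar u)$ holds in the free group $F(x_1,\dots,x_n)$. The choices $y_i=u_i(x_1,\dots,x_i)$ therefore witness the sentence in every group. ∎

## 3. The groups

Let $A$ and $B$ be non-trivial groups, and let $T$ be the tree of $A*B$. Its edges are the elements $e\in A*B$, its vertices are the left cosets of $A$ and of $B$, and the edge $e$ joins $eA$ to $eB$. We regard $A*B$ as a subgroup of $\operatorname{Aut}(T)$, acting by left multiplication. Let $o_A$ and $o_B$ denote the vertices $A$ and $B$.

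Give each edge length $1$. The *branches* at a vertex $p$ are the connected components of $T\setminus\{p\}$. If $W$ is the branch at $o_A$ containing $o_B$, then the branches at $o_A$ are the sets $aW$, one for each $a\in A$.

For $c\in A$, let $\hat c$ be the automorphism of $T$ that fixes $o_A$ and satisfies
$$\hat c(az)=cac^{-1}z\qquad(a\in A,\ z\in W).$$
Thus $\hat c$ permutes the branches at $o_A$, and on each branch it agrees with an element of $A$. The map $c\mapsto\hat c$ is a homomorphism, and its image $\hat A$ fixes $W$ pointwise. Evaluating both sides on $a'z$, with $a'\in A$ and $z\in W$, gives
$$\hat c\,a\,\hat c^{-1}=cac^{-1}\qquad(a,c\in A).\tag{2}$$

Define $\hat B$ in the same way, with the roles of $A$ and $B$ exchanged, and put
$$G(A,B)=\langle A,B,\hat A,\hat B\rangle\le\operatorname{Aut}(T).$$
This group is finitely generated if $A$ and $B$ are.

**Lemma 2.** *If $A$ and $B$ are non-trivial perfect groups, then $G=G(A,B)$ is simple.*

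*Proof.* Let $N$ be a normal subgroup containing an element $g\neq1$. Put $p=o_B$, and let $U$ be the branch at $p$ containing $o_A$. Since $T=U\cup W$, the group $\hat A$ is supported in $U$.

Every point of $T$ lies on a geodesic between two cosets of $B$, so $g$ moves some such vertex. After conjugating $g$ by an element of $A*B$, we may assume that $gp\ne p$. The group $B$ permutes the branches at $p$ transitively, and there are $|B|\ge3$ of them. After conjugating $g$ by an element of $B$, we may therefore also assume that $U$ contains neither $gp$ nor $g^{-1}p$.

Every point of $U$ is now strictly closer to $p$ than to either $gp$ or $g^{-1}p$. Applying $g$, every point of $gU$ is strictly closer to $gp$ than to $p$. Hence $U\cap gU=\emptyset$, so $\hat A$ commutes with $g\hat Ag^{-1}$.

These two groups have the same image in $G/N$. That image is thus abelian and perfect, hence trivial. By (2), the image of $A$ in $G/N$ is then abelian, hence also trivial. By symmetry, $\hat B$ and $B$ have trivial images too. So $N=G$. ∎

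**Lemma 3.** *Suppose there is a surjective map $\tau\colon A\to\mathbb Z$ that is constant on conjugacy classes and satisfies $\tau(a^{-1})=-\tau(a)$. Then every group $G$ with $A*B\le G\le G(A,B)$ has trivial positive theory.*

*Proof.* Put $t_0=1$ and $t_{-k}=t_k^{-1}$ in $F$. A *turn* at a vertex is an ordered pair $(e,f)$ of distinct edges at that vertex. If the vertex is a coset of $A$, then $e^{-1}f\in A$, and we give the turn the label $t_{\tau(e^{-1}f)}$. Turns at cosets of $B$ get the label $1$. Reversing a turn inverts its label.

The labels are clearly preserved by $A*B$. They are also preserved by $\hat c$ for $c\in A$. Indeed, for a turn at $o_A$, applying $\hat c$ conjugates $e^{-1}f$ by $c$, and on any other turn $\hat c$ agrees with an element of $A$. Likewise $\hat B$ preserves the labels, since all turns at $o_B$ have label $1$. So $G$ preserves the labels.

For vertices $p,q$, let $R(p,q)\in F$ be the product, in order, of the labels of the turns along the geodesic from $p$ to $q$. Then $R(q,p)=R(p,q)^{-1}$, and $R(gp,gq)=R(p,q)$ for $g\in G$.

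Given vertices $p,q,s$, let $m$ be the vertex common to the three geodesics between them. Then
$$
\begin{aligned}
R(p,q)&=R(p,m)\,\alpha\,R(m,q),\\
R(q,s)&=R(q,m)\,\beta\,R(m,s),\\
R(p,s)&=R(p,m)\,\gamma\,R(m,s),
\end{aligned}
$$
where each of $\alpha,\beta,\gamma$ is the label of a turn at $m$, or is $1$ if $m$ is an endpoint of that geodesic. Together they involve at most three letters, so
$$R(p,q)\,R(q,s)=R(p,m)\,\alpha\beta\,R(m,s)\approx_3R(p,s).$$

Put $o=o_B$ and $r(g)=R(o,go)$. Then
$$r(g^{-1})=R(go,o)=r(g)^{-1},\qquad r(g)\,r(h)=R(o,go)\,R(go,gho)\approx_3 r(gh).$$

It remains to see that $r$ is surjective. Given non-zero integers $k_1,\dots,k_n$, choose $a_i\in A$ with $\tau(a_i)=k_i$. Then $a_i\neq1$, because $\tau(1)=0$. Take $b\in B\setminus\{1\}$ and $g=a_1ba_2b\cdots ba_n$. The geodesic from $o$ to $go$ has edges $1,\ a_1,\ a_1b,\ a_1ba_2,\ \dots,\ g$. Hence $r(g)=t_{k_1}\cdots t_{k_n}$, and Lemma 1 applies. ∎

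Taking $A=\mathbb Z$, $\tau=\mathrm{id}$ and $G=\mathbb Z*B$ with $B$ free shows that every non-abelian free group has trivial positive theory, as promised in the introduction.

## 4. Proof of the theorem

Let $A=\mathrm{SL}_3(\mathbb Z)$. It is generated by the six elementary matrices $E_{ij}$, each of which is a commutator of two others. So $A$ is finitely generated and perfect. The map
$$\tau(a)=\operatorname{tr}(a)-\operatorname{tr}(a^{-1})$$
is constant on conjugacy classes and changes sign under inversion. It is onto $\mathbb Z$, because
$$\begin{pmatrix}k&0&1\\1&0&0\\0&1&0\end{pmatrix}\in A\qquad\text{has inverse}\qquad\begin{pmatrix}0&1&0\\0&0&1\\1&-k&0\end{pmatrix}.$$
By Lemmas 2 and 3, **for every non-trivial finitely generated perfect group $B$, the group $G(A,B)$ is finitely generated, simple, and has trivial positive theory.**

*Continuum many groups.* For a subgroup $H\le A$, the double $A*_HA$ is generated by two copies of $A$, so it is finitely generated and perfect. Put
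$$G_H=G(A,\ A*_HA).$$
The two canonical embeddings $A\to A*_HA\le G_H$ agree exactly on $H$. There are only countably many pairs of homomorphisms from $A$ to a given countable group. Such a group is therefore isomorphic to $G_H$ for only countably many $H$.

On the other hand, $A$ contains $\mathrm{SL}_2(\mathbb Z)$, hence a free group of infinite rank, and so it has $2^{\aleph_0}$ subgroups. Thus the groups $G_H$ fall into $2^{\aleph_0}$ isomorphism classes.

*Infinite width.* Let $G$ be a simple group with trivial positive theory, and let $w$ be a proper word. The positive sentence $\forall\bar x\ w(\bar x)=1$ fails in a free group, so it fails in $G$. Thus $w(G)$ is a non-trivial normal subgroup, and $w(G)=G$.

Suppose that $w$ has width at most $k$ in $G$. Since $1$ is a value of $w$, the group $G$ satisfies the positive sentence
$$\forall x\ \exists\bar y_1\,\exists\bar z_1\cdots\exists\bar y_k\,\exists\bar z_k\quad x=\prod_{i=1}^k w(\bar y_i)\,w(\bar z_i)^{-1}.$$
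Then $F_2$ satisfies it too, so $w(F_2)=F_2$. This contradicts the assumption that $w$ is proper.

*Embedding.* By the Higman–Neumann–Neumann theorem [10, Theorem IV.3.1], every countable group embeds in a group $C$ generated by two elements $c_1,c_2$ of infinite order. Form the amalgam
$$B=A*_{\langle c_1\rangle}C*_{\langle c_2\rangle}A,$$
identifying each $c_i$ with $E_{12}$ in the corresponding copy of $A$. Then $B$ is generated by the two copies of $A$, so it is finitely generated and perfect, and $C\le B\le G(A,B)$. ∎
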